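# Wave Functions of a Supersymmetric Bianchi IX Model with Vector Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** N=1 supergravity with vector multiplets of an arbitrary compact gauge group is reduced to spatially homogeneous fields, with no further truncation. The quantum constraints are written explicitly and shown to close for every Bianchi class-A type. For type IX, the physical states are classified by their initial data, and infinitely many are constructed in each even fermionic sector other than the empty and filled ones. An infinite tower of exact wormhole states is then obtained. These are exponentially damped at large volume, decrease rapidly in all anisotropy and gauge-field directions, and obey a power-law bound at zero volume.

## 1 Introduction

The supersymmetry constraints of N=1 supergravity are of first order in the bosonic momenta and imply the Wheeler–DeWitt equation [1,2]. This has led to many exact results in quantum cosmology, reviewed in [3].

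The Bianchi models of pure supergravity are well understood. Early work found states only in the empty and filled fermionic sectors [4]. Csordás and Graham [5] showed that the class-A constraint algebra closes. They obtained infinitely many further states by applying two supersymmetry generators to solutions of a Wheeler–DeWitt equation. Damour and Spindel [6] later described the whole solution space for type IX.

Much less is known about vector fields and about wormhole states. Following Hawking and Page [7], the latter should be exponentially damped at large volume and suitably regular at zero volume. The results closest to ours are these:

- In a Friedmann–Robertson–Walker (FRW) model with scalar and $SU(2)$ vector multiplets, Cheng, D'Eath and Moniz [8] found only $\Psi=0$.
- Moniz [9] dropped the scalars and found explicit states in the empty and filled sectors. One is damped at large scale factor but, as he noted, is not well behaved at large gauge field. His ansatz is preserved by supersymmetry only under additional conditions.
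- Without supersymmetry, Einstein–Yang–Mills wormhole states have been studied on FRW backgrounds, where the variables separate [10].
- Excited Bianchi IX wormholes, labelled by graviton numbers, have been studied as semiclassical series, in vacuum and with an aligned electromagnetic field [11].

It therefore remains to ask whether supergravity with Yang–Mills fields has a consistent homogeneous quantization, which sectors contain states, and whether any exact damped state is normalizable in the gauge field.

We answer these questions by keeping *all* homogeneous modes of the theory of [9], for any compact gauge group of dimension $d\ge1$.

1. The quantum constraint algebra closes for all class-A types.
2. For type IX, the physical states correspond bijectively to initial data obeying explicit first-order conditions.
3. Every even fermion number from $2$ to $2d+4$ carries infinitely many physical states.
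4. Every invariant eigenstate of a graviton oscillator and a Yang–Mills matrix Hamiltonian is the large-volume limit of an exact damped state.

To our knowledge these results are new for $d\geq1$. We use D'Eath's representation [2] and densitized-triad variables like those of Jacobson [12]. Result 3 extends the construction of [5].

Section 2 contains the model and the results, and section 3 discusses them. The longer calculations are in three appendices.

## 2 Canonical Formulation and Quantization

### 2.1 Field variables

We start from N=1 supergravity with gauged supermatter, eq. (25.12) of [13], without chiral multiplets. The gauge group $G$ is compact and connected. Its Lie algebra $\mathfrak g$ has dimension $d$ and an invariant scalar product, and the couplings are absorbed in the structure constants $f_{IJK}$.

The spatial sections carry invariant one-forms with $d\omega^i=\frac12m^{il}\epsilon_{ljk}\omega^j\wedge\omega^k$, where $m^{ij}$ is symmetric. All field components in this basis depend only on time. This is the fixed-point set of a unimodular symmetry group, so the truncation is consistent without extra conditions. We set $\hbar=1$, take $8\pi G_N$ equal to the coordinate volume, and absorb the remaining constants into the fields.

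The configuration variables are:

- the spatial tetrad, written as Hermitian $2\times2$ matrices $e_i=(e_i^{AA'})$;
- the vector potential $A_i\in\mathfrak g$;
- the gravitino $\psi_i$ and the gaugino $\lambda^I$, written as column spinors.

Put $\tilde Z=\operatorname{tr}Z-Z$ for a $2\times 2$ matrix. The metric is $h_{ij}=-\frac12\operatorname{tr}(e_i\tilde e_j)$, with determinant $h$. If $n$ is the unit normal, we write $\mathcal N=\sqrt h\,n$.

We use $\partial^i_I=\partial/\partial A^I_i$ and the row spinors $\pi^i=\partial/\partial\psi_i$, $\rho_I=\partial/\partial\lambda^I$. The second-class constraints give

$$\pi^i=-\tfrac i2\epsilon^{ijk}\psi_j^\dagger\tilde e_k,\qquad \rho_I=\lambda^{I\dagger}\tilde{\mathcal N}.\tag1$$

These relations fix the indefinite Hermitian form on the fermionic states. The fermion number $N_F$ runs from $0$ to $2d+6$, and $\Omega$ denotes the product of all components of $\psi$ and $\lambda$.

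Finally, let

$$Y=\tfrac12m^{ij}A_i\cdot A_j+\tfrac16\epsilon^{ijk}A_i\cdot[A_j,A_k],\qquad B^i=\partial^iY,\qquad W=\tfrac12(m^{ij}h_{ij}+Y).\tag2$$

Here $Y$ is the Chern–Simons functional and $B^i$ is the magnetic field.

### 2.2 Quantum constraints and their algebra

A primed supersymmetry transformation, with commuting row parameter $\eta$, is the odd derivation

$$\bar D_\eta e_i=-\psi_i\eta,\qquad \bar D_\eta A_i^I=-\eta\tilde e_i\lambda^I,\qquad \bar D_\eta\psi_i=\bar D_\eta\lambda^I=0 .\tag3$$

It squares to zero, because $\eta\,\widetilde{(\psi_i\eta)}=0$. Let $D=-\bar D^\dagger$ be the formal adjoint for the measure $h^{\kappa+1}d^{12}e\,d^{3d}A$. The real number $\kappa$ labels the factor ordering.

The supersymmetry constraints are $e^{-W}\bar De^{W}$ and $e^{W}De^{-W}$ (Appendix A). We write the wave function as $e^W\Psi$. On $\Psi$ the constraints become

$$\bar{\mathcal S}=e^{-2W}\bar De^{2W},\qquad S=D,\qquad \bar S^A:=\mathcal N^{AA'}\bar{\mathcal S}_{A'},\tag4$$

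and $S=-\bar{\mathcal S}^\dagger$ once $e^{2W}$ is included in the measure.

A Lorentz-invariant state is determined by its values at $n=1$, where it is a function of the densitized triad $E^i=\frac i2\epsilon^{ijk}e_j\tilde e_k=E^i_a\sigma_a$. In this gauge define

$$F_i=\sqrt h\,e_i,\quad \theta_i=e_i/\sqrt h,\quad R^{ij}=\tfrac12[E^i,E^j]=i\epsilon^{ijk}F_k,\quad \chi=E^j\psi_j,$$

$$p_{ia}=\partial/\partial E^i_a,\quad p_i=\sigma_ap_{ia},\quad \Lambda^A{}_B=\lambda^{IA}\rho_{IB}-\kappa\,\delta^A_B .$$

In matrix products, the derivatives $p_{ia}$ stand to the right of functions of $E$. A dot between spinors is a contraction, with the operators in the order written. Appendix A shows that

$$S=\pi^kp_k+\varrho^k\theta_k,\qquad \varrho^k=\rho_I\partial^k_I-\pi^k\Lambda,\tag5$$

$$\bar S=\tfrac12R^{ij}p_i\psi_j+F_i\Upsilon^i,\qquad \Upsilon^i=\lambda^I(\partial^i_I+B^i_I)-m^{ij}\psi_j.\tag6$$

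The rotation, Gauss and diffeomorphism constraints are

$$\begin{aligned}
J_a&=2i\epsilon_{abc}E^i_bp_{ic}+(\sigma_a\psi_i)\cdot\pi^i+(\sigma_a\lambda^I)\cdot\rho_I,\\
\mathcal G_K&=f_{IJK}\,(A^J_k\partial^k_I+\lambda^J\cdot\rho_I),\\
\mathcal P_l&=\epsilon_{ikl}m^{ij}(\psi_j\cdot\pi^k+A_j^I\partial^k_I-E^k_ap_{ja}).
\end{aligned}\tag7$$

They generate linear transformations under which (5) and (6) are covariant. We call a smooth state *invariant* if (7) annihilates it, and *physical* if $S$ and $\bar S$ do so as well.

**Result 1.** *Let $S_\xi=S\xi$ and $\bar S_\zeta=\zeta\bar S$, with commuting spinors $\xi,\zeta$. For all $m^{ij}$, $G$ and $\kappa$,*

$$(S_\xi)^2=0,\qquad (\bar S_\zeta)^2=-\tfrac12\big[(\zeta\chi)\,\zeta+(\zeta\psi_j)\,\zeta E^j\big]\bar S,\tag8$$

$$\{\bar S^A,S_B\}=\delta^A_B\,\mathcal H+(E^j)^A{}_B\,K_j,\qquad K_j=\tfrac12\psi_j\cdot S-\tfrac12p_{ja}J_a+i\mathcal P_j+iA_j^I\mathcal G_I .\tag9$$

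*The commutators of $\mathcal H$ with $S$ and $\bar S$ are sums of constraints multiplied on the left by operators of order at most one. The coefficient of $\mathcal H$ has order zero.*

The first relation in (8) is the adjoint of $(\bar D_\eta)^2=0$. The second is derived in Appendix A. The trace of (9) defines $\mathcal H$, and its traceless part is computed in Appendix B.

For $\zeta\xi=1$, the Jacobi identity gives

$$[\mathcal H,S_\xi]=-[(\zeta E^j\xi)K_j,S_\xi],\qquad [\mathcal H,\bar S_\zeta]=-[(\zeta E^j\xi)K_j,\bar S_\zeta]-[(\bar S_\zeta)^2,S_\xi].\tag{10}$$

Expanding these by the Leibniz rule, using (8), (9) and covariance under (7), proves the last assertion. There is therefore no anomaly.

### 2.3 Solutions in all fermionic sectors

From now on we take type IX, $m^{ij}=\delta^{ij}$. The constraints (7) then generate the compact group $SU(2)\times G\times SO(3)$. The element $-1\in SU(2)$ acts as $(-1)^{N_F}$, so invariant states have even $N_F$. The odd states of [6] arise in a gauge-fixed formulation, whereas we require smoothness on the whole space of triads.

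Write

$$h_{ij}=t\,\hat h_{ij},\qquad \hat h=e^{2\beta},\qquad \operatorname{tr}\beta=0,\qquad t=e^\tau,\qquad w=\operatorname{tr}\hat h .$$

Thus $t$ is the squared scale factor and $\partial_\tau=E^i_ap_{ia}$. Let $\Delta$ be the Laplacian on the space $\mathbb X=SL(3)/SO(3)$ of matrices $\hat h$, for the invariant metric equal to $\operatorname{tr}d\beta^2$ at $\beta=0$.

The operators $L^i{}_j=E^i_ap_{ja}$ generate $gl(3)$. On functions of $h_{ij}$ their Casimir is $L^i{}_jL^j{}_i=\Delta+\frac13\partial_\tau^2$. Hence

$$\tfrac14\operatorname{tr}(R^{ij}p_ip_j)=\tfrac12\big(L^i{}_jL^j{}_i-\partial_\tau^2-2\partial_\tau\big)=\tfrac12\Delta-\tfrac13\partial_\tau^2-\partial_\tau .\tag{11}$$

On invariant states, derivatives along rotations of the triad are algebraic. The second-order part of $\mathcal H$ is therefore the scalar wave operator

$$-\tfrac13\partial_\tau^2+\tfrac12\Delta+t\,\hat h_{ik}\,\partial^i\cdot\partial^k .\tag{12}$$

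In a bounded interval of $\tau$, a causal curve has bounded length in $\mathbb X$, and hence also in $A$. So the slices of constant $t$ are Cauchy surfaces.

We use the standard theorem [14] for systems whose principal part is the wave operator of a globally hyperbolic metric. Smooth Cauchy data and sources determine a unique smooth solution, and supports propagate causally.

Let $\Sigma$ be the slice $t=1$. Write the four operators $S_A\pm\bar S^A$ as $C_r=\Gamma_r\partial_\tau+T_r$, with $T_r$ tangent to the slices. Since

$$[S,\tau]=\tfrac13\pi^k\theta_k,\qquad [\bar S,\tau]=-\tfrac13\chi,$$

we have $\Gamma_r^2=\mp\frac13$, so each $\Gamma_r$ is invertible.

**Result 2.** *Restriction to $\Sigma$ is a bijection from the physical states onto the invariant data $\Psi_0$ satisfying*

$$\Gamma_1^{-1}T_1\Psi_0=\Gamma_2^{-1}T_2\Psi_0=\Gamma_3^{-1}T_3\Psi_0=\Gamma_4^{-1}T_4\Psi_0 .\tag{13}$$

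A physical state obeys $\mathcal H\Psi=0$, and on $\Sigma$ each member of (13) equals $-\partial_\tau\Psi$. This proves necessity and injectivity.

Conversely, solve $\mathcal H\Psi=0$ with these Cauchy data. The equations $C_r\Psi|_\Sigma=0$ are covariant and fix $\partial_\tau\Psi$ uniquely, so the data and the solution are invariant. The functions $X_r=C_r\Psi$ vanish on $\Sigma$.

By (8) and (9), $C_rX_r=C_r^2\Psi$ (no sum) is an algebraic linear combination of the $X$'s. Hence $\partial_\tau X_r=0$ on $\Sigma$. By (10), $\mathcal HX$ is a first-order linear expression in $X$. Uniqueness for this wave system gives $X=0$, which proves Result 2.

The extreme sectors can be solved at once. Put $\mu=\kappa-d$. For a function $g(h_{ij},A)$,

$$S(h^{-\mu}g\,\Omega)=h^{-\mu}\big(\pi^kp_k+\rho_I\theta_k\partial^k_I\big)g\;\Omega,\tag{14}$$

which vanishes only for constant $g$. Likewise, in the empty sector $\bar S\Psi=0$ forces $e^{2W}\Psi$ to be constant. The only wave functions in these two sectors are thus multiples of

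$$e^{-W}\qquad\text{and}\qquad h^{-\mu}e^{W}\Omega .\tag{15}$$

For $G=SU(2)$ and isotropic fields, these have the form of the two solutions of [9], up to normalizations and the reflection $f\to2-f$ of the gauge amplitude used there. For non-abelian $G$, the cubic function $Y$ is unbounded above and below. The difficulty noted in [9] is therefore unavoidable in these sectors.

For the intermediate sectors, define

$$\mathbf S=S_0S_1,\qquad \bar{\mathbf S}=h\,\bar{\mathcal S}_{0'}\bar{\mathcal S}_{1'},\qquad (\hat S^0,\hat S^1)=(S_1,-S_0),\qquad \nu=6+2\kappa-N_F .$$

Appendix B proves that, on invariant states,

$$2\bar S^A\,\mathbf S=\hat S^A\big[\bar S\cdot S-S\cdot(\bar S+\chi)+\nu\big].\tag{16}$$

Appendix A gives

$$\bar S+\chi=h\bar Sh^{-1},\qquad \bar S^A-\chi^A=h^{-1}\bar S^Ah=\bar{\mathcal S}_{A'}\mathcal N^{AA'} .\tag{17}$$

Since the $\bar{\mathcal S}_{A'}$ anticommute, (17) implies $(\bar S+\chi)\bar{\mathbf S}=0$ and $\bar{\mathbf S}(\bar S-\chi)=0$. It also shows that

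$$S\cdot\bar S=S_A\mathcal N^{AA'}\bar{\mathcal S}_{A'}\qquad\text{and}\qquad h^{-1}\bar S\cdot S=\bar{\mathcal S}_{A'}h^{-1}\mathcal N^{AA'}S_A$$

are formally self-adjoint. Adjoints of scalar operators descend to invariant states, because the symmetry group is unimodular and acts properly.

Contracting (16) with $S_A$ gives $(S\cdot\bar S)\mathbf S=\mathbf S(\bar S\cdot S+\nu)$. The adjoint of this identity is

$$\bar{\mathbf S}\,(S\cdot\bar S)=(\bar S\cdot S+\nu)\,\bar{\mathbf S}.\tag{18}$$

Now apply (16) to $\bar{\mathbf S}\Phi$, with $\Phi$ invariant, and use (18). The outcome is

$$2\bar S^A\,\mathbf S\bar{\mathbf S}\Phi=\hat S^A\bar{\mathbf S}\,\Box\Phi,\qquad \Box=S\cdot\bar S+(\bar S-\chi)\cdot S=2\mathcal H-\chi\cdot S .\tag{19}$$

**Result 3.** *If $\Phi$ is invariant and $\Box\Phi=0$, then $\Psi=\mathbf S\bar{\mathbf S}\Phi$ is physical. For each even $N_F$ with $2\le N_F\le2d+4$, this gives an infinite-dimensional space of states with compact support on every slice of constant volume.*

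The first statement follows from (19) and $S\,\mathbf S=0$. The operator $\Box$ is a wave operator preserving $N_F$, so its invariant Cauchy data are free. It remains to show that $\Psi$ can be non-zero.

Choose a generic point of $\Sigma$. There $\hat h$ has distinct eigenvalues, the matrix $A_i\cdot A_j$ has no zero entry in the eigenbasis of $\hat h$, and the $A_i$ generate the semisimple part of $\mathfrak g$ modulo its centre. The stabilizer of this point acts trivially on even fermionic states. By group averaging, an invariant $\Phi_0$ supported near the orbit can take any prescribed even value at the point.

Put $\varphi=\frac12A_i\cdot A_i$ and $\omega=(3h_{ik}A_i\cdot A_k)^{1/2}$. Take the Cauchy data $\Phi=e^{iq\varphi}\Phi_0$ and $\partial_\tau\Phi=iq\omega\Phi$. For large $q$, on $\Sigma$,

$$\Psi=q^4e^{iq\varphi}s_0s_1\bar s^0\bar s^1\Phi_0+O(q^3),$$

$$s=\tfrac\omega3\pi^k\theta_k+A^I_k\rho_I\theta_k,\qquad \bar s=-\tfrac\omega3\chi+A^I_iF_i\lambda^I .$$

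The choice of $\omega$ gives $\{\bar s^A,s_B\}=0$. In a suitable basis $\vartheta_1,\dots,\vartheta_{2d+6}$ of Grassmann generators, the product of the four symbols is therefore $\partial_3\partial_4\vartheta_1\vartheta_2$. This is non-zero in every degree from $2$ to $2d+4$.

The support of $\Psi|_\Sigma$ lies in that of $\Phi_0$. Disjoint neighbourhoods thus give infinitely many independent states, and Result 3 follows.

### 2.4 Wormhole solutions

Let $\Xi=h^{-\mu}g\,\Omega$ be invariant. In the filled sector $(\bar S+\chi)\Xi=0$ and $\nu=2\mu$. By (16), $\mathbf S\Xi$ is physical whenever $(\bar S\cdot S+2\mu)\Xi=0$.

Apply (6) to (14), and use (11) together with

$$R^{ij}\theta_i=-2E^j,\qquad F_i^ap_{ia}=\tfrac13tw\,\partial_\tau-\tfrac t2\nabla w\cdot\nabla .$$

The condition becomes

$$\Big[\tfrac12\Delta-\tfrac13\partial_\tau^2+\big(\mu-1-\tfrac13tw\big)\partial_\tau+\tfrac t2\nabla w\cdot\nabla+t\hat h_{ik}(\partial^i+B^i)\cdot\partial^k+\mu\Big]g=0 .\tag{20}$$

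We have $\Delta w=\frac{20}3w$, $|\nabla w|^2=4\operatorname{tr}\hat h^2-\frac43w^2$ and $\partial^i\cdot B^k=d\,\delta^{ik}$. The substitution $g=t^{3(\mu-1)/2}e^{-W}\phi$ then turns (20) into

$$\mathcal K\phi:=\big(\tfrac13\partial_\tau^2+L-\tfrac34t^2-m_0\big)\phi=0,\qquad m_0=\tfrac34(\mu-1)^2+\mu,\tag{21}$$

where

$$L=-\tfrac12\Delta+t\,\mathcal Y+\tfrac14t^2(V+3)+\big(1+\tfrac\kappa2\big)tw,\tag{22}$$

$$\mathcal Y=\hat h_{ik}\big(-\partial^i\cdot\partial^k+\tfrac14B^i\cdot B^k\big),\qquad V=2\operatorname{tr}\hat h^2-w^2 .$$

This is the Einstein–Yang–Mills Wheeler–DeWitt equation, with the Bianchi IX potential $V$ and two quantum terms.

We assume $\kappa\ge-2$. This includes the symmetric ordering $\kappa=(d-1)/2$, for which the prefactors of $e^{\mp W}$ in (15) have equal norm.

Two checks are available at $d=0$. For $\kappa=-1$, (15) has the prefactors found in [5]. For $\kappa=-\frac12$, absorbing the Jacobian for diagonalizing $\hat h$ adds the constant $2$ to $-\Delta$. The squared mass in $2\mathcal K$ is then $2(1-m_0)=-\frac38$, the value found in [6] at $N_F=4$.

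To describe large volumes, put $x=\sqrt t\,\beta\in\mathbb R^5$ and let $\mathcal Y_0$ be $\mathcal Y$ at $\hat h=1$. Let $\mathcal V$ be the space of polynomials in $x$ whose coefficients are Schwartz functions of $A$. On $\mathcal V$ consider

$$\mathcal H_0=-\tfrac12\Delta_x+\tfrac32x\cdot\partial_x+\mathcal Y_0+\tfrac32(\kappa+5).\tag{23}$$

The $x$-dependent part has Hermite polynomials as eigenfunctions, with eigenvalue $\frac32k$ in degree $k$. The operator $\mathcal Y_0$ has discrete spectrum and Schwartz eigenfunctions (Appendix C). Since the invariant subspace of $L^2(\mathfrak g^3)$ is infinite-dimensional, $\mathcal H_0$ has infinitely many $SO(3)\times G$-invariant eigenvectors.

**Result 4.** *Let $\kappa\ge-2$, and let $u\in\mathcal V$ be an invariant eigenvector of $\mathcal H_0$ with eigenvalue $\varepsilon$. Then (21) has a smooth invariant solution $\phi$, defined for all $t>0$, with*

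$$\lim_{t\to\infty}t^{-\varepsilon}e^{tw/2}\,\phi\,(t,\beta=x/\sqrt t,A)=u(x,A).\tag{24}$$

*The state $\Psi_u=\mathbf S\big(t^{-3(\mu+1)/2}e^{-W}\phi\,\Omega\big)$ is physical and has $N_F=2d+4$. For every $n$, the components of its wave function satisfy*

$$|e^W\Psi_u|\le C_n\,(w+|A|)^{-n}\times\begin{cases}t^{K}e^{-3t/2},& t\ge1,\\ t^{-K_n},& t\le1,\end{cases}\tag{25}$$

*where $K$ is independent of $n$, and $K_n$ is independent of $u$. Linearly independent eigenvectors give linearly independent states.*

We first construct an asymptotic series. From (21),

$$e^{tw/2}\mathcal Ke^{-tw/2}=\tfrac13\partial_\tau^2-\tfrac13tw\,\partial_\tau-\tfrac12\Delta+\tfrac t2\nabla w\cdot\nabla+t\mathcal Y+\tfrac12(\kappa+5)tw-m_0 .$$

Change to the variables $(\tau,x,A)$, so that $\partial_\tau\to\partial_\tau+\frac12x\cdot\partial_x$. Expanding in $\beta$, with $w=3+2\operatorname{tr}\beta^2+\cdots$, this operator becomes

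$$t\Big(-\partial_\tau+\mathcal H_0+\sum_{j\ge1}t^{-j/2}\mathcal H_j\Big).$$

Each $\mathcal H_j$ is an invariant polynomial in $\partial_\tau,x,\partial_x,A$ and $\partial^i_I$.

A series $\sum_{j\geq0}t^{\varepsilon-j/2}u_j$ with $u_0=u$ is a formal solution if

$$\big(\mathcal H_0-\varepsilon+\tfrac j2-\partial_\tau\big)u_j=\text{a finite sum of terms in }u_0,\dots,u_{j-1}.$$

These equations can be solved with $u_j$ polynomial in $\tau$ and valued in $\mathcal V$. Expanding in Hermite polynomials reduces the problem to inverting $\mathcal Y_0-z-\partial_\tau$ for a real number $z$. On $\ker(\mathcal Y_0-z)$ we integrate in $\tau$. On the orthogonal complement we use the terminating series $\sum_l(\mathcal Y_0-z)^{-l-1}\partial_\tau^l$. Both steps preserve invariance and, by Appendix C, Schwartz functions.

Appendix C then shows that an exact solution $\phi$ has this series as its asymptotic expansion, and proves (25).

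Finally, we show that $\mathbf S$ annihilates no non-zero combination of these solutions. For fixed $I$, the coefficient of $\rho_{I0}\rho_{I1}\Omega$ in $\mathbf S(h^{-\mu}g\,\Omega)$ is

$$-h^{-\mu-1}h_{kl}\,\partial^k_I\partial^l_I\,g\qquad(\text{no sum on }I).$$

If this vanishes, $g$ is harmonic in the three variables $A^I_1,A^I_2,A^I_3$. In these variables $Y$ equals $\frac12\sum_k(A_k^I)^2$ plus an affine function. Since $\phi$ is bounded in $A$, the function $g\propto e^{-Y/2}\phi$ tends to zero at infinity, so $g=0$ by Liouville's theorem.

The solutions $\phi$ are linearly independent by (24), applied to the largest eigenvalue in a given combination. This completes the proof of Result 4.

## 3 Discussions and Conclusions

We have replaced the FRW ansatz of [9] by the full homogeneous sector of the same theory, for any compact gauge group. The constraints close exactly. Analogues of the two states of [9] survive, and they are the only states in the empty and filled sectors. Every other even sector is infinite-dimensional.

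The wormhole candidate of [9] grows without bound in one gauge-field direction. The states of Result 4 decrease faster than any power in every such direction, and also in the anisotropy. They are exact solutions, although (21) does not separate.

Their labels have a simple meaning. With $a=\sqrt t$, each graviton quantum multiplies the leading term by $a^3$. For abelian $G$, each photon multiplies it by $a^2$. These exponents are the conformal frequencies of the homogeneous modes on $S^3$. For non-abelian $G$, the photon levels are replaced by the exact spectrum of $\mathcal Y_0$.

At zero volume we have proved only the power-law bound in (25). Multiplying wave functions by $h^s$ and the measure by $h^{-2s}$ gives an equivalent description, so all these states vanish at zero volume for one suitable density weight. We claim no stronger form of the Hawking–Page regularity condition.

The following problems remain open here:

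**a)** constructing damped states in the other intermediate sectors;

**b)** deciding whether every intermediate state has the form $\mathbf S\bar{\mathbf S}\Phi$, and finding a physical inner product;

**c)** adding charged chiral multiplets, in order to re-examine the null result of [8].

## Appendix A. Form of the supersymmetry constraints

Consider the transformation laws (25.15) of [13] without chiral multiplets. The primed parameter occurs only in the variations of the tetrad and the vector field, and constant rescalings bring these to (3).

The variables $e,A,\psi,\lambda$ form a maximal commuting set. The generator therefore differs from $\bar D$ by a function of them, and chiral R-symmetry makes this function linear in the fermions. It consists of the terms $\epsilon^{ijk}\tilde e_i\partial_j\psi_k$ and $\tilde e_iB^i\cdot\lambda$ of the four-dimensional constraint.

For homogeneous fields these terms are multiples of $\bar D(m^{ij}h_{ij})$ and $\bar DY$. The coefficients in $W$ are those that give the Einstein–Yang–Mills Hamiltonian in our units, as seen in (21). Their relative sign is the one for which (9) holds.

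At $n=1$, with $\delta e_a=e^i_a\delta e_i$, any variation of the tetrad gives

$$\delta E^i_a=\tfrac i2\epsilon^{ijk}\operatorname{tr}(\sigma_a\,\delta e_j\,\tilde e_k),\qquad \delta\mathcal N=\tfrac12\sqrt h\,\big[\operatorname{tr}(\sigma_a\delta e_a)+\sigma_a\operatorname{tr}\delta e_a\big].\tag{A1}$$

**The operator $\bar S$.** Put $\eta=\zeta\mathcal N$ in (3). The variations of $E^i_a$, $A_i$ and $m^{ij}h_{ij}$ are

$$\tfrac12\zeta R^{ij}\sigma_a\psi_j,\qquad \zeta F_i\lambda,\qquad -m^{ij}\zeta F_i\psi_j ,$$

which gives (6). Also

$$[\bar S,\log h]=-\chi,\qquad [\bar S_\zeta,\mathcal N]\mathcal N^{-1}=-\tfrac12\big[\zeta\chi+E^j(\zeta\psi_j)\big].$$

The second formula and the nilpotency of $\bar{\mathcal S}$ give (8). Its contraction is $[\bar{\mathcal S}_{A'},\mathcal N^{AA'}]=-\chi^A$. With the first formula this gives (17).

**The operator $S$.** Taking adjoints in (3) gives

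$$[D_\xi,e_i]=-\xi\psi_i^\dagger,\qquad [D_\xi,A_i]=-\lambda^\dagger\tilde e_i\xi,\qquad \{D_\xi,\psi^\dagger\}=\{D_\xi,\lambda^\dagger\}=0 .$$

At $n=1$, (1) inverts to $\psi_c^\dagger=h^{-1/2}e^b_i\pi^i\sigma_c\sigma_b$. Using this and (A1), we find

$$[D_\xi,E^i_a]=\pi^i\sigma_a\xi,\quad [D_\xi,A_i]=\rho\theta_i\xi,\quad \{D_\xi,\pi^i\}=0,\quad \{D_\xi,\rho\}=-(\rho\theta_k\xi)\pi^k .$$

The third relation holds because $\psi_j^\dagger\widetilde{(\xi\psi_k^\dagger)}$ is symmetric in $j,k$.

The operator (5) has the same four brackets. The difference is thus a function of $E,A,\pi,\rho$, linear in $\pi,\rho$, and is determined by its action on one nowhere vanishing filled state.

By (1), the squared norm of $\Omega$ is a constant times $h^{-1-d}$. Since $\bar D$ is divergence-free, $D$ annihilates $h^{d-\kappa}\Omega$. So does (5), by (14), and the two operators agree.

## Appendix B. Proof of (9) and (16)

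**Equation (9).** Write $\simeq$ for equality up to $\zeta\xi$ times an operator independent of $\zeta,\xi$, and put $z^j=\zeta E^j\xi$.

For a row $v$, a column $y$ and a matrix $Z$, the completeness relation $\sigma_a(v\sigma_ay)=2yv-(vy)$ gives the first and third of the identities

$$(v\sigma_a\xi)\,\zeta[\sigma_a,Z]y\simeq-2(\zeta Z\xi)(vy),\qquad \zeta F_i\theta_k\xi\simeq i\epsilon_{ikl}z^l,\qquad \zeta R^{ij}Z\theta_j\xi\simeq z^i\operatorname{tr}Z .\tag{B1}$$

The second follows from $e_ie_k=h_{ik}+i\epsilon_{ikl}E^l$. We also need

$$[p_{ka},F_i]=\tfrac1{2i}\epsilon_{ikl}[\sigma_a,E^l],\qquad [p_{ia},\theta_k]=-\theta_i\theta_k^a,\qquad R^{ij}\theta_i^a=\tfrac12[\sigma_a,E^j].$$

Denote the two terms of (5) by $S_g,S_m$, and those of (6) by $\bar S_g,\bar S_m$. Inside anticommutators they are contracted with $\xi$ and $\zeta$.

*(i)* In $\{\bar S_g,S_g\}$, the fermion contraction gives $\frac12\zeta R^{ij}p_ip_j\xi\simeq-iz^j\epsilon_{abc}E^i_bp_{ja}p_{ic}$. Differentiating $R^{ij}$ gives $\frac12z^j(\pi^ip_j\psi_i-\pi^ip_i\psi_j)$, by (B1). Reordering produces no extra terms, because $p_i$ is traceless and $\epsilon_{aac}=0$. Thus

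$$\{\bar S_g,S_g\}\simeq\tfrac12z^j\Big[\psi_j\cdot S_g-p_{ja}\big(2i\epsilon_{abc}E^i_bp_{ic}+(\sigma_a\psi_i)\cdot\pi^i\big)\Big].$$

*(ii)* Differentiating $\theta_k$ and contracting $\psi$ with $\pi$ give, respectively, the two terms

$$\{\bar S_g,S_m\}=-\tfrac12(\zeta R^{ij}\theta_k\psi_j)(\varrho^k\theta_i\xi)-\tfrac12(\zeta R^{ij}\sigma_a\Lambda\theta_j\xi)\,p_{ia}.$$

By (B1),

$$\{\bar S_g,S_m\}\simeq\tfrac12z^j\big[\psi_j\cdot S_m-p_{ja}\operatorname{tr}(\sigma_a\Lambda)\big].$$

The sum of (i) and (ii) is $\frac12z^j(\psi_j\cdot S-p_{ja}J_a)$.

*(iii)* Differentiating $F_i$, and using $\zeta F_ip_j\xi\simeq iz^l\epsilon_{ikl}E^k_ap_{ja}$, gives

$$\{\bar S_m,S_g\}\simeq iz^l\epsilon_{ikl}\big(\pi^k\Upsilon^i-m^{ij}E^k_ap_{ja}\big).$$

*(iv)* We have $\partial^k_IB^i_J=m^{ik}\delta_{IJ}+\epsilon^{ikl}f_{JIK}A^K_l$. With $(Z_l)^A{}_B=[\lambda^A,A_l]^I\rho_{IB}$, it follows that

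$$\{\Upsilon^{iA},\varrho^k_B\}=\delta^A_B\Big[(\partial^i+B^i)\cdot\partial^k-\pi^k\lambda^I(\partial^i_I+B^i_I)-\mu\,m^{ik}\Big]+\epsilon^{ikl}(Z_l)^A{}_B .$$

Two terms proportional to $m^{ik}\Lambda^A{}_B$ have cancelled here. This cancellation fixes the relative sign in $W$. Multiplying by $\zeta F_i$ and $\theta_k\xi$, and using (B1),

$$\{\bar S_m,S_m\}\simeq iz^l\Big(\epsilon_{ikl}\big[B^i\cdot\partial^k-\pi^k\lambda^I(\partial^i_I+B^i_I)\big]+\operatorname{tr}Z_l\Big).$$

The $\pi\lambda$ terms cancel between (iii) and (iv). Since $\epsilon_{ikl}B^i=\epsilon_{ikl}m^{ij}A_j+[A_k,A_l]$, the remainder is $iz^l(\mathcal P_l+A^I_l\mathcal G_I)$. This proves (9).

**Equation (16).** By covariance it suffices to take $A=1$. From (9) and $(S_0)^2=0$,

$$2\bar S^1\mathbf S=-S_0(\bar S\cdot S-S\cdot\bar S)+\mathcal R,\qquad \mathcal R=2(E^j)^1{}_0K_jS_1+2S_0(E^j)^0{}_0K_j .$$

We have $[J_a,S]=-S\sigma_a$. On invariant states, therefore,

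$$2K_j=\psi_j\cdot S,\qquad 2K_jS_1=\psi_j^0\,\mathbf S+(p_j)^D{}_1S_D .$$

From (5),

$$\{S_C,\psi_j^D\}=(p_j-\Lambda\theta_j)^D{}_C,\qquad [S_C,(E^j)^D{}_F]=2\delta^D_C\pi^j_F-\delta^D_F\pi^j_C .$$

Using $\nu=\pi^j\psi_j-\operatorname{tr}\Lambda$, these give

$$\{S_C,\chi^D\}=2\nu\,\delta^D_C+(E^jp_j+\Lambda)^D{}_C-\pi^j_C\psi_j^D,\qquad S\cdot\chi+\chi\cdot S=2\partial_\tau+3\nu .$$

Finally, $p_jE^j+E^jp_j=2\partial_\tau$ with our ordering convention, and $\partial_\tau+\nu$ commutes with $S$. Hence

$$\begin{aligned}
\mathcal R&=\chi^1\mathbf S+\big[(p_jE^j-\Lambda)^D{}_0+\pi^j_0\psi_j^D\big]S_D\\
&=\chi^1\mathbf S+2(\partial_\tau+\nu)S_0-\{S_0,\chi^D\}S_D\\
&=S_0(2\partial_\tau+2\nu-\chi\cdot S)=S_0(S\cdot\chi-\nu).
\end{aligned}$$

As $\hat S^1=-S_0$, this is (16).

## Appendix C. Estimates for the wormhole solutions

**The operator $\mathcal Y_0$.** We use a zero-point-energy argument in the spirit of Simon [15]. Let $\langle A\rangle=(1+|A|^2)^{1/2}$, and let $\alpha,\gamma$ label the $3d$ components of $A$.

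The function $b_{\alpha\gamma}=\partial_\alpha B_\gamma/\langle A\rangle$ is bounded, with bounded gradient. For a test function $y$, integration by parts gives

$$\int|y|^2b_{\alpha\gamma}\,\partial_\alpha B_\gamma\le C\|By\|\,(\|\partial y\|+\|y\|).$$

The sum $\sum(\partial_\alpha B_\gamma)^2=3d+2\sum_l\|\operatorname{ad}A_l\|^2$ controls the semisimple part of $A$. The central part of $A$ equals that of $B$. Therefore

$$\langle A\rangle\le C(\mathcal Y_0+1)\tag{C1}$$

as quadratic forms, and the self-adjoint operator $\mathcal Y_0$ has compact resolvent.

Suppose $(\mathcal Y_0-z)y=s$, with $y\in L^2$ and $s$ Schwartz. Take the bounded weights $\varpi=\langle A\rangle^k/(1+\delta\langle A\rangle^k)$, which satisfy $|\partial\varpi|\le k\varpi$. Then

$$\langle\varpi y,\mathcal Y_0\varpi y\rangle\le C\|\varpi y\|^2+\|\varpi s\|^2 .$$

With (C1), this bounds $\|\varpi y\|$ uniformly as $\delta\to0$. All moments of $y$ are therefore finite. The equation has polynomial coefficients, so elliptic regularity gives the same for all derivatives, and $y$ is Schwartz.

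**An approximate solution.** Let $\|\cdot\|$ now be the $L^2$ norm on $\mathbb X\times\mathfrak g^3$. Consider the operators

$$Z=w^nZ_0,\qquad Z_0=A^{\alpha}\partial^{\gamma}v_1\cdots v_j,$$

where $\alpha,\gamma$ are multi-indices and the $v$'s belong to a basis of Killing fields of $\mathbb X$. Call $r$ *negligible* if, for all $Z$, $k$ and $M$,

$$\|Z\partial_\tau^kr\|=O(t^{-M}e^{-3t/2})\qquad\text{as }t\to\infty .$$

Sum the series of section 2.4 by Borel's method:

$$\phi_{\rm ap}=e^{-tw/2}\,c(\beta)\sum_jc_j(t)\,t^{\varepsilon-j/2}u_j .$$

Here $c$ is an invariant, compactly supported cutoff equal to one near $\beta=0$. The cutoff $c_j$ vanishes for $t\le t_j$ and equals one for $t\geq2t_j$, where the $t_j\ge1$ increase sufficiently fast.

On the support of $c$ we have $t(w-3)\ge{\rm const}\,|x|^2$, so the exponential absorbs all polynomials in $x$. A Taylor remainder of order $M$ in $\beta$ gains a factor $t^{-M/2}$. A fixed operator $Z\partial_\tau^k$ loses only a fixed power of $t$. Terms containing derivatives of $c$ are exponentially smaller than $e^{-3t/2}$. Hence $r=-\mathcal K\phi_{\rm ap}$ is negligible, and it vanishes for $t\le1$.

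**Removing the error.** We need a negligible $\phi'$ with $\mathcal K\phi'=r$.

Let $y_i^3$ be the squared eigenvalues of $\hat h$, so that $y_1y_2y_3=1$. Schur's inequality and the inequality of the means give

$$\sum y_i^3+3\ \ge\ \sum_{i<j}y_iy_j(y_i+y_j)\ \ge\ 2\sum_{i<j}(y_iy_j)^{3/2}.$$

This says that $V\ge-3$. Since $\kappa\ge-2$, (22) then shows that $L\ge0$ and $\partial_\tau L\ge0$.

First let $r$ have compact support, and let $\phi'$ be the solution vanishing at large $t$. It has compact support on each slice. With $k=\frac32t+1$, define

$$\mathcal E(\phi')^2=\|\partial_\tau\phi'\|^2+3\langle\phi',L\phi'\rangle+k^2\|\phi'\|^2 .$$

Equation (21) with source $r$ gives

$$\begin{aligned}
\partial_\tau\mathcal E^2&\ge2\operatorname{Re}\big\langle\partial_\tau\phi',\,(k^2+\tfrac94t^2+3m_0)\phi'+3r\big\rangle\\
&\ge-(2k+3|m_0|)\,\mathcal E^2-6\,\mathcal E\|r\| .
\end{aligned}$$

Integrating from infinity,

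$$\mathcal E(t)\le3\int_t^\infty(s/t)^Ce^{3(s-t)/2}\|r(s)\|\,\frac{ds}s .\tag{C2}$$

The exponential rate in (C2) is exactly that of $\phi_{\rm ap}$. Only powers of $t$ are lost, and a negligible source absorbs them.

For higher norms, use

$$\mathcal K(Z\phi')=Zr+[L,w^n]Z_0\phi'+w^n[L,Z_0]\phi' .$$

Since $|\nabla w|\le2w$ and $\Delta w=\frac{20}3w$, the second term has norm at most $C_n\,\mathcal E(Z\phi')$. It only increases the constant $C$ in (C2).

Order the operators $Z_0$ lexicographically by $(j,|\gamma|,|\alpha|)$. Killing fields commute with $\Delta$. So $[L,Z_0]$ is a finite sum of terms $Z_0'$ and $\partial^i_IZ_0'$, with $Z_0'$ preceding $Z_0$ and with coefficients polynomial in $t$ and $\hat h$. These coefficients are bounded by powers of $t$ and $w$. The extra derivative is controlled by $\|\partial^i_Iy\|\le t^{-1/2}\mathcal E(wy)$, because $\hat h\ge w^{-2}$.

We now use (C2) inductively on this well-ordered set, for all $n$ at once. It bounds

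$$\sup_{t\ge1}\,t^Me^{3t/2}\,\mathcal E(Z\phi')$$

by finitely many of the corresponding seminorms of $r$, for every $M$. For $t\le1$, the same induction bounds $\mathcal E(Z\phi')$ by such seminorms times a power of $1/t$ that does not depend on $r$. Higher $\tau$-derivatives are obtained from the equation.

A general negligible $r$ is the limit of its invariant cutoffs in these seminorms. The corresponding solutions therefore converge to an invariant negligible $\phi'$. Then $\phi=\phi_{\rm ap}+\phi'$ solves (21) for all $t>0$.

The Killing fields span the tangent spaces of $\mathbb X$ with coefficients bounded by powers of $w$. Sobolev's inequality thus turns our estimates into pointwise bounds on $\phi'$ and all its derivatives, which proves (24).

Finally, $e^W\mathbf Se^{-W}$ is a second-order operator whose coefficients are bounded by powers of $t^{\pm1}$, $w$ and $|A|$. Applying it to $t^{-3(\mu+1)/2}(\phi_{\rm ap}+\phi')\,\Omega$ gives (25). The exponent $K$ does not depend on $n$, because $\phi_{\rm ap}$ has compact support in $\beta$ and Schwartz coefficients in $A$.
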